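# Stable reconstruction of transit time distributions from time-of-flight photocurrents for an arbitrary density of states

Claude

*Autonomous unpublished manuscript*

## Abstract

Distributions of carrier transit times are extracted from time-of-flight (ToF) photocurrents by dividing the transient by an extrapolated pre-transit current. This method is due to Scott *et al.* and was adapted to Gaussian disorder by Lorrmann *et al.* Here we give a procedure that needs neither an extrapolation nor an assumed density of states (DOS), and we prove an error bound for it. It consists of three convex fits and one convolution. For multiple trapping with any DOS, a transient with integrated error $\varepsilon$ yields the cumulative transit time distribution with a time-averaged error of at most $C\varepsilon\ln^4(1/\varepsilon)$. The constant is the same for all trap distributions, dispersive or not, and no procedure can do better than order $\varepsilon$. The division method, in contrast, is biased even with perfect data and a perfect extrapolation. It always underestimates the mean transit time. For an exponential DOS with dispersion parameter $\alpha$ it overestimates the mean mobility by exactly $1/\alpha$. For a Gaussian DOS of width $\sigma$ it returns $\sigma/\sqrt2$ in the low-temperature limit.

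## I. Introduction

Charge carriers in a disordered semiconductor spend most of their time at rest in localised states. Since the release rates span many decades, carriers that start together arrive at very different times [1–3]. A single mobility describes such a film poorly, and one would like to measure the distribution of transit times. The ToF experiment records something else, namely the current of all carriers still under way.

Scott *et al.* [4] connected the two by writing the current as the product of the surviving fraction and the current $j_0(t)$ of a semi-infinite sample, taken to be a power law. Lorrmann *et al.* [5] replaced the power law by an empirical three-parameter function suited to a Gaussian DOS. They tested the method on one-dimensional multiple trapping and release (MTR) simulations and used it to determine mobility averages and the disorder parameter $\sigma$. Rappaport *et al.* [6] instead described thin films by parallel paths of different mobility.

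A second line of work starts from the exact Laplace-domain solution of the MTR model [2] and aims at the trap spectrum. It includes the transform spectroscopy of Naito and co-workers [7], recently applied by Serdouk *et al.* [8], its regularised variants [9], and fits of the complete transient [10]. Closest to our starting point, Dunlap, Ohno and Hanna [11] extracted from ToF curves the single Laplace-domain function that contains all trapping information. Sagués and Sokolov [12] studied the inverse problem for continuous-time random walks, and Seki *et al.* [13] calculated the current and the surviving fraction together from a given model.

From this work it follows that an exact MTR transient determines the transit time distribution. It does not follow that a noisy one does so to any useful degree. Recovering the trap spectrum is ill-conditioned [8,9], and analytic continuation of Laplace-domain data generally loses a power of the noise level [14]. To our knowledge, no error bound has been available for the extracted transit time distribution.

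In this paper we show that this distribution can be recovered with only a logarithmic loss of accuracy, uniformly over all densities of states, and we give a procedure that achieves this. We also calculate the systematic error of the Scott method. All results are analytical.

Section II specifies the model. Section III describes the procedure and states the error bound, and Sec. IV collects the mathematical tools. In Sec. V, part A proves the bound, part B treats mobilities, part C compares with the Scott method and part D concerns $\sigma$.

## II. Transport model

We use the MTR model, on which the method of Ref. [5] was tested. Noninteracting carriers are generated at $t=0$ at one face of a film of thickness $L$, in a uniform field $F$. Without traps they would cross it in a time $t_0$. Captures occur at Poisson-distributed depths. Let $\nu(dr)$ be the mean number of captures per transit by levels with release rate in $dr$; this measure encodes the DOS and the capture cross sections.

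The time $t_u$ needed to reach the depth $uL$ then obeys $\langle e^{-st_u}\rangle=e^{-ux(s)}$, with

$$
x(s)=t_0s+\int\frac{s}{s+r}\,\nu(dr). \tag{1}
$$

We admit every $t_0\ge0$ and every positive measure $\nu$ on $(0,\infty)$ for which the integral converges. The resulting class $\mathcal B$ consists of the complete Bernstein functions that vanish at zero [15]. It contains Gaussian, exponential and discrete trap spectra and all their mixtures. The transit time is $t_{tr}=t_{u=1}$. Its density is $p(t)$, and the surviving fraction is $S(t)=\mathrm{Prob}(t_{tr}>t)$.

The current $j(t)$ is normalised to unit collected charge. A carrier's position, in units of $L$, is $\int_0^1\mathbf 1\{t_u\le t\}\,du$. Hence $j$ is the density of $t_u$ with $u$ drawn uniformly from $[0,1]$. The Laplace transforms of $j$, $p$ and $j_0$ are the known expressions [2,8,11]

$$
J=h(x)\equiv\frac{1-e^{-x}}{x},\qquad P=e^{-x},\qquad J_0=\frac1x . \tag{2}
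$$

The transform of $S$ is $(1-P)/s=(x/s)J$. With $*$ denoting convolution in time,

$$
S=k*j,\qquad k(t)=t_0\,\delta(t)+\int e^{-rt}\,\nu(dr). \tag{3}
$$

Where delta functions occur, integrals of absolute values are read as total variations.

## III. Evaluation method

The Scott method, in both its original and its modified form, estimates the surviving fraction by

$$
S_{\rm Sc}(t)=j(t)/j_0(t). \tag{4}
$$

We use Eq. (3) instead, and must therefore find the kernel $k$ from the data. Let the recorded transient $\tilde j$, with transform $\tilde J$, satisfy

$$
\int_0^\infty|\tilde j-j|\,dt\le\varepsilon,\qquad \lambda\equiv\ln(1/\varepsilon). \tag{5}
$$

Nothing else is assumed about the error. It follows that $|\tilde J-J|\le\varepsilon$ for $\mathrm{Re}\,s\ge0$.

Solving $J=h(x)$ point by point is not sufficient. For real $s$ the solution is unique, but passing from there to the time domain is ill-conditioned. For complex $s$ the function $h$ is not one-to-one, and $h'$ vanishes at the nonzero roots of $e^x=1+x$, the first of which are near $2.09\pm7.46i$. Ordinary trap spectra reach these points: $x=s^\alpha$ does so on the imaginary axis for $\alpha\approx0.83$.

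We therefore take as the unknown

$$
W(s)=\frac1{1+x(s)}=\int_{(0,\infty]}\frac{r}{s+r}\,m(dr). \tag{6}
$$

A nonzero function is a complete Bernstein function exactly when its reciprocal is a Stieltjes function [15, Ch. 7]. Thus $x\in\mathcal B$ exactly when Eq. (6) holds with a probability measure $m$. These functions $W$ form a convex set $\mathcal W$.

Write $J=H(W)$, where $H(W)=h(1/W-1)$. Then

$$
H'(W)=\Phi(x)\equiv(1+1/x)^2g(x),\qquad g(x)=1-(1+x)e^{-x}. \tag{7}
$$

For $x>0$, the inequality $e^x\ge1+x+x^2/2$ gives $\Phi\ge1/2$. So $H$ maps $[0,1]$ onto itself, and its inverse has slope at most 2.

Let $\ell$ be the ray $\arg s=\pi/2-1/\lambda$. The procedure is as follows, where "minimise" means to come within $\varepsilon$ of the infimum.

1. **Initial fit.** For $s>0$, clip $\tilde J$ to $[0,1]$ and set $\tilde W=H^{-1}(\tilde J)$. Choose $W_0\in\mathcal W$ to minimise $\sup_{s>0}|W_0-\tilde W|$.

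2. **Two corrections.** For $n=0,1$, choose $W_{n+1}$ to minimise, over $V\in\mathcal W$,

$$
R_n(V)=\sup_{s\in\ell}\big|\tilde J-H(W_n)-H'(W_n)(V-W_n)\big|. \tag{8}
$$

3. **Convolution.** Let $\hat k$ be the kernel belonging to $\hat x=1/W_2-1$, and set $\hat S=\hat k*\tilde j$.

The corrections are Newton steps restricted to $\mathcal W$. All three fits are convex problems in $m$. If $m$ is taken on a finite grid, $\hat x$ is rational and $\hat k$ follows from partial fractions, so no numerical Laplace inversion is required.

**Main result.** *There are absolute constants $C$ and $\varepsilon_0>0$ with the following property. For every $x\in\mathcal B$, every $\varepsilon\le\varepsilon_0$, every $\tilde j$ obeying Eq. (5) and every $\tau>0$,*

$$
\frac1\tau\int_0^\tau|\hat S-S|\,dt\le C\,[1+\hat x(1/\tau)]\,\varepsilon\lambda^3 . \tag{9}
$$

*If $\hat S(t)$ is replaced by 1 at the early times where $\hat x(1/t)>2\lambda$, then for every $\tau>0$*

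$$
\frac1\tau\int_0^\tau|\hat S-S|\,dt\le C\,\varepsilon\ln^4(1/\varepsilon). \tag{10}
$$

*No procedure can guarantee a bound smaller than $\varepsilon/8$.*

Because $\tau$ is arbitrary, the bound applies to each decade of a broad transient separately.

## IV. Analytical method

From here on, $C$ denotes absolute constants that may change from line to line, and $\lambda$ exceeds a sufficiently large absolute constant.

Let $s=|s|e^{i\varphi}$ with $|\varphi|<\pi$. Each term $z=s/(s+r)$ in Eq. (1) has an argument between $0$ and $\varphi$. Its modulus lies between $|s|/(|s|+r)$ and $1/\cos(\varphi/2)$ times that value. Projecting on the direction $e^{i\varphi/2}$ for the lower bound, we obtain

$$
|\arg x(s)|\le|\varphi|,\qquad \cos(\varphi/2)\,x(|s|)\le|x(s)|\le\frac{x(|s|)}{\cos(\varphi/2)} . \tag{11}
$$

On the positive axis, $x$ is nondecreasing and $x/s$ is nonincreasing. Moreover $x-sx'=\int z^2\,\nu(dr)$, and $|z|^2\le\mathrm{Re}\,z$ for $\mathrm{Re}\,s\ge0$. Hence

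$$
|s\,x'(s)|\ge|x(s)|-\mathrm{Re}\,x(s)\qquad(\mathrm{Re}\,s\ge0). \tag{12}
$$

By Eq. (6), a difference $f$ of two members of $\mathcal W$ is analytic off the negative axis. It satisfies $|f|\le2$ for $|\varphi|\le\pi/2$ and $|f|\le2/|\sin\varphi|$ otherwise. In particular $|f|\le3$ for $|\varphi|\le3\pi/4$.

We use three standard facts.

* **Three-lines theorem** [16]. For a bounded analytic function in a sector, the logarithm of the supremum of its modulus along a ray is convex in the angle of the ray.
* **Two-constants theorem** [16]. Suppose a function is analytic and bounded by $M$ in a disc of radius $c$, and bounded by $\delta\le M$ on a diameter. At distance $d$ from the centre it is then bounded by $\delta(M/\delta)^{4d/(\pi c)}$. The exponent bounds the harmonic measure of the semicircle in either half-disc.
* **Mass bound.** A positive measure on $[0,\infty)$ has mass on $[0,t]$ at most $e$ times its Laplace transform at $s=1/t$.

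The ray $\ell$ is chosen so that continuing across an angle of order $1/\lambda$ costs only a factor $\varepsilon^{-C/\lambda}=e^{C}$.

## V. Results

### A. Verifying the error bound

Let $W$ be the true function, and put $e_n=\sup_\ell|W_n-W|$.

**The initial fit.** On the positive axis $|\tilde W-W|\le2\varepsilon$. Hence $|W_0-\tilde W|\le3\varepsilon$ and $|W_0-W|\le5\varepsilon$. On the ray $\arg s=\pi-1/\lambda$ we have $|W_0-W|\le2/\sin(1/\lambda)\le\pi\lambda$. The angle of $\ell$ is less than half that of this ray, so the three-lines theorem gives

$$
e_0^2\le5\pi\,\varepsilon\lambda . \tag{13}
$$

**The linearisation error.** For $s\in\ell$, Eq. (11) places every $x(s)$ in the sector $|\arg x|\le\pi/2-1/\lambda$, where $\mathrm{Re}\,x\ge|x|/(2\lambda)$. We have $H''=-(1+x)^2\Phi'(x)$. This is bounded for $|x|\le1$, since $\Phi$ is entire. For $|x|\ge1$ in the sector, Eq. (7) gives

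$$
|H''|\le C\big(1+|x|^3e^{-\mathrm{Re}\,x}\big)\le C\lambda^3 .
$$

The map $x\mapsto1/(1+x)$ sends the sector onto an intersection of two discs, minus the corner $W=0$, and this set is convex. Taylor's theorem along the segment from $W_n(s)$ to $W(s)$ therefore yields

$$
R_n(W)\le\varepsilon+C\lambda^3e_n^2 .
$$

Since $R_n(W_{n+1})\le R_n(W)+\varepsilon$, subtracting the two residuals gives

$$
|H'(W_n)\,(W_{n+1}-W)|\le3\varepsilon+C\lambda^3e_n^2\quad\text{on }\ell. \tag{14}
$$

**Division by $H'$.** The factor $H'$ may vanish on $\ell$. We show that this costs only one logarithm. Precisely, let $y\in\mathcal B$, let $f$ be a difference of two members of $\mathcal W$, and let $\delta\ge\varepsilon$. Then

$$
|\Phi(y)f|\le\delta\ \text{ on }\ell\quad\Longrightarrow\quad|f|\le C\lambda\delta\ \text{ on }\ell. \tag{15}
$$

Fix $s_0\in\ell$ and put $y_0=y(s_0)$. If $|\Phi(y_0)|\ge1/\lambda$, there is nothing to prove. Suppose then that $|\Phi(y_0)|<1/\lambda$.

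We have $\Phi(y)=(1+y)^2\int_0^1ue^{-uy}du$. For $|y|\le1$ and $\mathrm{Re}\,y\ge0$, the integral has real part at least $\cos(1)/(2e)$. Hence $|y_0|>1$. Also $|1+1/y|\ge1$ whenever $\mathrm{Re}\,y\ge-1/2$, so $|g(y_0)|<1/\lambda$. This implies

$$
1-1/\lambda<|1+y_0|\,e^{-\mathrm{Re}\,y_0}<1+1/\lambda . \tag{16}
$$

Two lower bounds follow. First,

$$
|g'(y_0)|=|y_0|e^{-\mathrm{Re}\,y_0}\ge1/3 .
$$

Second, $\ln(1+|y_0|)\le|y_0|\ln2$ because $|y_0|>1$. Thus $\mathrm{Re}\,y_0\le|y_0|\ln2+2/\lambda\le\tfrac34|y_0|$, and Eq. (12) gives

$$
|s_0\,y'(s_0)|\ge|y_0|/4 .
$$

So the zeros of $\Phi$ are simple, and no trap spectrum can linger near one of them.

Introduce the local variable $\zeta$ by $s=s_0(1+\zeta/|y_0|)$. Small real $\zeta$ correspond to points of $\ell$. By Eq. (11), $|y(s)|\le5|y_0|$ for $|s/s_0-1|\le1/2$. Cauchy's estimates then give

$$
|dy/d\zeta|\le20,\qquad|d^2y/d\zeta^2|\le160\qquad(|\zeta|\le1/4).
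$$

On the disc $|\zeta|\le1/80$ we consequently have $|y-y_0|\le1/4$. There $|y|\ge3/4$ and $\mathrm{Re}\,y\ge-1/4$. By Eq. (16), $g$, $g'$, $g''$ and $\Phi$ are bounded by $C$ on this disc.

As a function of $\zeta$, $g(y)$ has modulus below $1/\lambda$ at the origin, a first derivative of modulus at least $1/12$ there, and a bounded second derivative. On the circle $|\zeta|=36/\lambda$, therefore,

$$
|\Phi(y)|\ge|g(y)|\ge\frac3\lambda-\frac1\lambda-\frac C{\lambda^2}\ge\frac1\lambda .
$$

The product $\Phi(y)f$ is bounded by $C$ on the disc and by $\delta$ on its real diameter. Since $\delta\ge e^{-\lambda}$, the two-constants theorem bounds it by $C\delta$ on the circle. Thus $|f|\le C\lambda\delta$ on the circle and, by the maximum principle, at its centre. This proves Eq. (15).

**The corrections.** Apply Eq. (15) to Eq. (14), with $y=1/W_n-1$. The result is

$$
e_{n+1}\le C\lambda\,(\varepsilon+\lambda^3e_n^2).
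$$

With Eq. (13) this gives $e_1\le C\varepsilon\lambda^5$ and then $e_2\le C\varepsilon\lambda$.

By conjugation the same bound holds on the mirror image of $\ell$. We apply the three-lines theorem between these two rays, and between each of them and the adjacent ray $\arg s=\pm3\pi/4$. This gives

$$
|W_2-W|\le\eta\equiv C\varepsilon\lambda\qquad\text{for }|\arg s|\le\pi/2+1/\lambda . \tag{17}
$$

**Return to the time domain.** Put $A=1+\hat x(1/\tau)$ and write

$$
\hat S-S=\hat k*(\tilde j-j)+(\hat k-k)*j . \tag{18}
$$

The mass of $\hat k$ on $[0,\tau]$ is at most $e\tau A$. The first term therefore contributes at most $e\tau A\varepsilon$ to $\int_0^\tau|\hat S-S|\,dt$.

Since $(1+x)J=J+1-P$, the transform of the second term factorises:

$$
\frac{(\hat x-x)J}{s}=(J+1-P)\,D,\qquad D=\frac{(1+\hat x)W-1}{s}=\frac{(1+\hat x)(W-W_2)}{s}. \tag{19}
$$

The first factor is the transform of a measure of total variation at most 3. It contains all the exponentials, which can grow in the left half-plane. It remains to bound the inverse transform $\rho$ of $D$ on $[0,\tau]$. We use repeatedly that $t[1+\hat x(1/t)]\le\tau A$ for $t\le\tau$.

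Consider first $t\le t_*\equiv\varepsilon\tau$. The first expression for $D$ shows that $\rho+1$ is a positive measure. The mass bound and Eq. (17) give

$$
\int_0^{t_*}|\rho|\,dt\le t_*+e\,t_*\big\{1+\eta\,[1+\hat x(1/t_*)]\big\}\le C\eta\tau A .
$$

For $t_*<t\le\tau$ we bend the inversion contour into the two rays $\arg s=\pm(\pi/2+1/\lambda)$, $|s|\ge1/t$, joined by an arc through $s=1/t$. This is permitted because $D$ is analytic in the sector and bounded there away from the origin. (One may bend the contour for $D/s^2$ and differentiate twice in $t$.)

On this contour, Eqs. (11), (17) and (19) give $|D|\le C\eta\tau A$, while $\int|e^{st}|\,|ds|\le C\lambda/t$. Hence

$$
|\rho(t)|\le C\eta\lambda\,\tau A/t,\qquad\int_{t_*}^\tau|\rho|\,dt\le C\eta\lambda^2\tau A .
$$

Adding the contributions proves Eq. (9).

If $\hat x(1/t)>2\lambda$, Eq. (17) implies $x(1/t)\ge\lambda$. The mass bound then gives $1-S(t)\le e^{1-\lambda}=e\varepsilon$, so replacing $\hat S(t)$ by 1 is accurate. If $\hat x(1/\tau)>2\lambda$, this covers all $t\le\tau$. Otherwise $A\le1+2\lambda$, and Eq. (9) covers the remaining times. This proves Eq. (10).

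**Optimality.** Take two trap-free samples with $t_0=1$ and $t_0=1+\varepsilon/2$. Their transients differ by less than $\varepsilon$ in the sense of Eq. (5), so the same record is admissible for both. Their surviving fractions differ by $\varepsilon/4$ on average over $[0,2]$. Any procedure errs by at least $\varepsilon/8$ for one of them. This completes the proof.

### B. Evaluating mobilities with the new approach

The fraction of carriers with mobility below $L/(Ft)$ is $S(t)$, so Eq. (10) also controls the mobility distribution. Integration by parts shows that the weight in a triangular histogram bin of relative width $w$ is recovered to within $C\varepsilon\lambda^4/w$.

The bound also applies to conventional fitting. If two trap models give transients within $\varepsilon$ of each other, Eq. (10) applies to both with the same record. Their surviving fractions then agree to within $2C\varepsilon\lambda^4$ in the time average, however different their densities of states are.

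A weaker noise assumption is possible. Suppose only the collected charge is accurate, with $|\int_0^t(\tilde j-j)\,dt'|\le\varepsilon/(2\lambda)$ for all $t$. Integration by parts still gives $|\tilde J-J|\le\varepsilon$ on $\ell$ and on the positive axis. Only the first term of Eq. (18) changes, and its integral over $[0,\tau]$ is at most $e\tau A\varepsilon$ in modulus. Equation (9) then holds with the modulus taken after integration.

The two mobility averages of Ref. [5] are elementary consequences of Eq. (2). We have $\langle1/t_{tr}\rangle=\int_0^\infty P\,ds$ and $\langle t_u\rangle=u\langle t_{tr}\rangle$. With $G(J)=\exp[-h^{-1}(J)]$,

$$
\mu_m=\frac LF\Big\langle\frac1{t_{tr}}\Big\rangle=\frac LF\int_0^\infty G\big(J(s)\big)\,ds,
\qquad
\mu_{tr,m}=\frac{L}{F\langle t_{tr}\rangle}=\frac{L}{2F\int_0^\infty t\,j\,dt}. \tag{20}
$$

These averages are sensitive to the earliest and the latest arrivals, respectively, and need more than Eq. (5) to be accurate.

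### C. Comparison of the new approach with the Scott method

We now grant the Scott method noise-free data and the exact $j_0$, which its extrapolation is meant to reproduce. For $t_0>0$, $t_0j_0(t)$ is the probability of being mobile at time $t$ in a semi-infinite sample. Likewise $t_0j(t)$ is the probability of being mobile and not yet beyond $L$. Equation (4) is thus the surviving fraction *among the carriers that are mobile at time $t$*.

The consequence for the mean is general. Let $t_0>0$, $\nu\ne0$ and $\langle t_{tr}\rangle<\infty$. Since $1/x$ is a Stieltjes function, $j_0$ is a positive mixture of exponentials. It decreases strictly to $j_0(\infty)=\lim_{s\to0}s/x=1/\langle t_{tr}\rangle$. The Scott mean $\langle t_{tr}\rangle_{\rm Sc}=\int_0^\infty S_{\rm Sc}\,dt$ therefore obeys

$$
\frac{\langle t_{tr}\rangle_{\rm Sc}}{\langle t_{tr}\rangle}=\int_0^\infty j(t)\,\frac{j_0(\infty)}{j_0(t)}\,dt<1 . \tag{21}
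$$

The ratio is close to 1 when most of the charge is collected after $j_0$ has saturated. Good numerical agreement, as reported in Ref. [5], is to be expected in that regime.

For an exponential DOS in the scaling limit, $x=s^\alpha$ in suitable units, with $0<\alpha<1$. Here $j_0=t^{\alpha-1}/\Gamma(\alpha)$ is exactly a power law. Equation (2) gives $1-S_{\rm Sc}=(j_0*p)/j_0$. Using $t^{-1-\alpha}=\int_0^\infty s^\alpha e^{-st}ds/\Gamma(1+\alpha)$, we find

$$
\Big\langle\frac1{t_{tr}}\Big\rangle_{\rm Sc}=\int_0^\infty\frac{1-S_{\rm Sc}}{t^2}\,dt=\frac{\Gamma(\alpha)}{\Gamma(1+\alpha)}\int_0^\infty P\,ds=\frac1\alpha\Big\langle\frac1{t_{tr}}\Big\rangle . \tag{22}
$$

The mean mobility is too large by exactly $1/\alpha$. For $\alpha=1/2$ all transforms can be inverted:

$$
j=\frac{1-e^{-1/(4t)}}{\sqrt{\pi t}},\qquad S=\mathrm{erf}\frac1{2\sqrt t},\qquad S_{\rm Sc}=1-e^{-1/(4t)} . \tag{23}
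$$

At $t=1$, 52% of the carriers are still in the film, while the Scott method reports 22%.

### D. Extracting the energetic disorder parameter $\sigma$

Take a Gaussian DOS with a fixed mean number $N>0$ of captures per transit, and put $a=\sigma/(k_BT)$. In units of its median, the mean release time of a level is $\theta=e^{aZ}$, with $Z$ standard normal. We allow $0<t_0\le e^{O(a)}$, which accommodates any fixed offset between the DOS centre and the transport energy. Then $\langle t_{tr}\rangle=t_0+Ne^{a^2/2}$. We show that, as $a\to\infty$,

$$
\ln\langle t_{tr}\rangle=\frac{a^2}2+O(a),\qquad\ln\langle t_{tr}\rangle_{\rm Sc}=\frac{a^2}4+O(a). \tag{24}
$$

Define

$$
\psi(t)=t\,x(1/t)=t_0+N\Big\langle\frac{t\theta}{t+\theta}\Big\rangle,\qquad c=3a+6 .
$$

Since $j_0$ decreases, the mass bound gives $tj_0(t)\le\int_0^tj_0\le e/x(1/t)$. That is, $1/j_0\ge\psi/e$.

For the opposite bound, write $x(s)=t_0s+N\,\mathrm{Prob}[Y>\ln(1/s)]$. Here $Y$ is $aZ$ plus an independent standard logistic variable. Convolution and integration preserve log-concavity [17], so the symmetric variable $Y$ has a log-concave tail. For $v\ge0$, this and Chebyshev's inequality give

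$$
\frac{\mathrm{Prob}(Y>v+c)}{\mathrm{Prob}(Y>v)}\le\mathrm{Prob}(|Y|>c)\le\frac{a^2+\pi^2/3}{c^2}\le\frac19 .
$$

Hence $x(s)\le x(1/t)/9$ for $t\ge1$ and $s=e^{-c}/t$. Splitting the transform of $j_0$ at $t$,

$$
\frac9{x(1/t)}\le\frac1{x(s)}\le\frac e{x(1/t)}+\frac{j_0(t)}s .
$$

So $1/j_0(t)\le e^c\psi(t)$ for $t\ge1$. For $t<1$, monotonicity gives $1/j_0(t)\le e^c\psi(1)\le e^c(t_0+N)$. If $\Theta$ is a random time with density $j$, we conclude that

$$
e^{-1}\langle\psi(\Theta)\rangle\le\langle t_{tr}\rangle_{\rm Sc}\le e^c\big[t_0+N+\langle\psi(\Theta)\rangle\big]. \tag{25}
$$

We may take $\Theta=t_u$ with uniform $u$. Then $\Theta\le t_{tr}=t_0+\sum_i\theta_iE_i$, where the sum runs over the captures and the $E_i$ are unit exponential variables. The function $\psi$ is positive, increasing and concave, hence subadditive. Jensen's inequality and $\theta\theta_1/(\theta+\theta_1)\le\sqrt{\theta\theta_1}$ give

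$$
\langle\psi(\Theta)\rangle\le\psi(t_0)+N\langle\psi(\theta_1)\rangle\le(1+2N)\,t_0+N^2e^{a^2/4}.
$$

Conversely, a capture occurs before the depth $uL$ with probability $1-h(N)>0$, and then $\Theta\ge\theta_1E_1$. Keeping only $E_1\ge1$ and $\theta,\theta_1\ge e^{a^2/2}$, we obtain

$$
\langle\psi(\Theta)\rangle\ge\frac{N[1-h(N)]}{2e}\,e^{a^2/2}\,\mathrm{Prob}(Z\ge a/2)^2=e^{a^2/4-O(a)} .
$$

With Eq. (25), this proves Eq. (24).

The disorder parameter is obtained from the coefficient of $1/T^2$ in $\ln\mu_{tr,m}$, which is proportional to $\sigma^2$ [3,5]. The Scott method asymptotically halves this coefficient. It therefore returns $\sigma/\sqrt2$, which is 29% too small, whereas Eq. (20) has no such bias.

Lorrmann *et al.* observed a weaker slope below about 190 K and excluded the evaluation as its cause. Equation (24) shows that Eq. (4) can produce a weaker slope by itself. We do not claim that this explains their data, for which they also cite field-effect measurements.

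## VI. Conclusion

We have given a procedure that recovers the transit time distribution from a single ToF transient, with an error that is optimal up to a power of a logarithm. Compared with the modified Scott method, it has the following advantages:

* It applies to every trap spectrum and needs no extrapolation of the pre-transit current.
* Its error vanishes with the noise, whereas the Scott quotient retains the biases of Eqs. (21)–(24).
* One bound covers dispersive transport, non-dispersive transport and the crossover between them.

The Appendix extends the bound to weak diffusion, a finite generation depth and discrete forward hops.

The result has limits. We have not evaluated $C$ and $\varepsilon_0$, and the estimates in the proof are too crude to serve as numerical error bars. The power of the logarithm is not claimed to be optimal, and the procedure has not been tested numerically. General three-dimensional hopping, spatially correlated disorder and space charge are not covered.

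Some restriction on the transport is unavoidable, however. Any decreasing transient is also produced by trap-free parallel paths, in the spirit of Ref. [6], with transit time density $-t\,j'(t)$. For the current in Eq. (23), this differs from the MTR distribution.

## Appendix: Diffusion, generation depth and discrete hops

We treat each effect separately. In each case the transient is close to one of the form (2), so the main result applies with an enlarged $\varepsilon$.

**Generation depth.** Let carriers start at a random depth $\xi L$ with mean $\bar\xi L<L$. The normalised current is the density of $t_u$, where $u$ now has the density $\mathrm{Prob}(\xi<1-u)/(1-\bar\xi)$. Its integrated distance from the uniform density is at most $2\bar\xi$. Equation (10) thus holds with $\varepsilon+2\bar\xi$ in place of $\varepsilon$, and $S$ refers to the full thickness.

**Discrete hops.** Let a carrier make $K$ equal forward hops, with independent waiting times drawn from a mixture of exponentials. The waiting time transform is $1/(1+y)$ with $y\in\mathcal B$. Compositions of complete Bernstein functions are complete Bernstein functions [15, Ch. 7], so $P=e^{-x}$ with $x=K\ln(1+y)\in\mathcal B$. Summing over the hops gives $J=(1-P)/(Ky)$, and

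$$
J-h(x)=-\frac{1-P}{K}\Big[\frac1{\ln(1+y)}-\frac1y\Big].
$$

The function $1/\ln(1+y)$ is a Stieltjes function of $y$. Removing its pole leaves a Stieltjes function equal to $1/2$ at zero. As a function of $s$, the bracket is therefore the transform of a positive measure of mass $1/2$. Equation (10) holds with $\varepsilon+1/K$ in place of $\varepsilon$.

**Diffusion.** Let mobile carriers also diffuse, with a reflecting front electrode and an absorbing back electrode. In units of $L$ and $t_0$, the diffusion constant is $b=k_BT/(qFL)$, where $q$ is the elementary charge. This is about $3\times10^{-4}$ at 300 K and 100 V; we assume $b\le1/4$. Trapping replaces the Laplace variable of the free motion by $x(s)$. Put

$$
\kappa=\frac{\sqrt{1+4bx}-1}{2b}\in\mathcal B,\qquad w=\frac1{1+b\kappa},\qquad E=e^{-\kappa},\qquad\gamma=e^{-1/b}.
$$

The solution of $bU''+U'=xU$ with $U'(0)=0$ is proportional to $(1+b\kappa)e^{\kappa\xi}+b\kappa e^{-(\kappa+1/b)\xi}$. Hence

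$$
P=\frac{U(0)}{U(1)}=\frac{(2-w)E}{1+(1-w)\gamma E^2}.
$$

In a semi-infinite sample, the transformed current of a carrier starting at $\xi$ is the bounded solution of $bv''+v'=xv-1$ with $v'(0)=-1$. This is $v=1/x+bw\,e^{-(\kappa+1/b)\xi}$. Subtracting the contribution after first arrival, and using $1/x=1/\kappa-bw$, gives

$$
J=v(0)-Pv(1)=\frac{1-P}{\kappa}+bwP(1-\gamma E).
$$

With $M=(1-\gamma E^2)/[1+(1-w)\gamma E^2]$, these expressions become

$$
P-E=b\kappa wEM,\qquad J-h(\kappa)=bw\,[P(1-\gamma E)-EM].
$$

The functions $w$, $E$ and $P$ are transforms of probability measures. By a geometric series, $M$ is the transform of a measure of total variation at most $(1+\gamma)/(1-2\gamma)<1.1$. The transient is therefore within $3b$ of the drift transient with exponent $\kappa$.

The difference of the two surviving fractions has the transform $-b(\kappa E/s)wM$. The positive measure with transform $\kappa E/s$ has mass at most $\tau$ on $[0,\tau]$, by the mass bound and $\kappa e^{-\kappa}\le1/e$. The two surviving fractions thus differ by less than $2b$ in the time average. Equation (10) holds with $\varepsilon+3b$ in place of $\varepsilon$.

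## References

[1] H. Scher and E. W. Montroll, Phys. Rev. B **12**, 2455 (1975).

[2] F. W. Schmidlin, Phys. Rev. B **16**, 2362 (1977); J. Noolandi, Phys. Rev. B **16**, 4466 (1977).

[3] H. Bässler, Phys. Status Solidi B **175**, 15 (1993).

[4] J. C. Scott, L. Th. Pautmeier and L. B. Schein, Phys. Rev. B **46**, 8603 (1992).

[5] J. Lorrmann, M. Ruf, D. Vocke, V. Dyakonov and C. Deibel, arXiv:1209.1922.

[6] N. Rappaport, Y. Preezant and N. Tessler, Phys. Rev. B **76**, 235323 (2007).

[7] H. Naito, J. Ding and M. Okuda, Appl. Phys. Lett. **64**, 1830 (1994).

[8] F. Serdouk, A. Boumali, M. L. Benkhedir and Y. Goutal, arXiv:2512.14794.

[9] M. J. Gueorguieva, C. Main, S. Reynolds, R. Brüggemann and C. Longeaud, J. Non-Cryst. Solids **299–302**, 541 (2002).

[10] M. Brinza and G. J. Adriaenssens, J. Optoelectron. Adv. Mater. **8**, 2028 (2006).

[11] D. H. Dunlap, A. Ohno and J. Hanna, "Analysis of trap distribution using time of flight spectroscopy," Proc. IS&T Int. Conf. on Digital Printing Technologies **19** (2003).

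[12] F. Sagués and I. M. Sokolov, "Direct and inverse problems in dispersive time-of-flight photocurrent revisited," Eur. Phys. J. B (2017), doi:10.1140/epjb/e2017-80136-2.

[13] K. Seki, N. Muramatsu, T. Miura and T. Ikoma, arXiv:2302.09517.

[14] Y. Grabovsky and N. Hovsepyan, arXiv:1812.05715. For fits by Stieltjes functions, see Y. Grabovsky, arXiv:2101.02775.

[15] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed. (De Gruyter, 2012).

[16] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[17] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
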